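\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the local density\\ of large centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\DD{{\mathbb D}}
\def\cO{{\mathcal O}} \def\cU{{\mathcal U}}
\def\cD{{\mathcal D}} \def\cE{{\mathcal E}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{int}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ext}{{\textstyle\bigwedge^{k}}}

\newtheorem*{mainthm}{Main theorem}
\newtheorem*{ques}{Question}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Bonatti, Crovisier, Vago and Wilkinson proved that, on every compact
manifold, the smooth diffeomorphisms with uncountable smooth centralizer
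are dense in some non-empty $C^1$-open set. We give a short proof. In
dimensions one and two it rests on an explicit sequence of conjugacies.
In higher dimension it rests on a computation of traces along a single
heteroclinic cycle.

\medskip\noindent
{\bf Key words:} centralizer, embedding in a flow, heteroclinic cycle.
\end{abstract}

\section*{Introduction}

Let $M$ be a compact manifold, without boundary and of dimension
$d\geq1$. The \emph{smooth centralizer} of a diffeomorphism $f$ of $M$ is
the group
$$C^\infty(f)=\{g\in\Diff^\infty(M):\ gf=fg\},$$
and the $C^r$-centralizer is defined likewise. A centralizer is
\emph{trivial} when it consists of the iterates of $f$. At the other
extreme, if $f$ preserves a smooth vector field that is not identically
zero, then $f$ commutes with its flow, and $C^\infty(f)$ is uncountable.
Smale expected the first behavior to be the rule.

\begin{ques}[\cite{Sm}]
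How large is the set of $C^r$-diffeomorphisms with trivial centralizer?
In particular, is it dense?
\end{ques}

For $r=1$ this set is residual, by a theorem of Bonatti, Crovisier and
Wilkinson \cite{BCW}. However, it contains no dense open set. This follows
from a result that the same authors obtained with Vago, and that we prove
again here.

\begin{mainthm}[\cite{BCVW}]
For every compact manifold $M$, some non-empty open set
$\cO\subset\Diff^1(M)$ has a dense subset $\cD$ consisting of $C^\infty$
diffeomorphisms $f$ for which $C^\infty(f)$ is uncountable.
\end{mainthm}

As in \cite{BCVW}, the origin of the symmetries depends on the dimension.
In low dimension the diffeomorphism is itself part of a flow.

\begin{theo}\label{t.low}
If $d\leq2$, the time one maps of non-zero $C^\infty$ vector fields are
dense in a non-empty open subset of $\Diff^1(M)$.
\end{theo}

The proof in \cite{BCVW} treats the circle, the sphere and general
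surfaces in turn. It expresses the obstruction to embedding in a flow by
diffeomorphisms of orbit spaces (Mather invariants), and cancels them with
the fragmentation lemma. We keep its choice of Morse-Smale systems with
conformal sinks and sources, and its key remark that conjugating by a
contracting similarity does not increase the $C^1$-size of a perturbation.
The invariants and the fragmentation are replaced by one formula: along
suitable paths $(f_t)$, the conjugate of $f_0$ by
$f_{n/n}\circ\dots\circ f_{2/n}\circ f_{1/n}$ converges to $f_1$
(Lemma~\ref{l.slow}). On the interval, Farinelli \cite{Fa} had already
shown that paths of diffeomorphisms can be followed by conjugates.

\medskip

In higher dimension the symmetries are supported in a \emph{periodic
island}, that is, a $d$-dimensional ball $D$ such that, for some $q\geq1$,
the sets $D,\dots,f^{q-1}(D)$ are pairwise disjoint and $f^q$ is the
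identity on $D$.

\begin{theo}\label{t.high}
If $d\geq3$, the $C^\infty$ diffeomorphisms with a periodic island are
dense in a non-empty open subset of $\Diff^1(M)$.
\end{theo}

For any non-zero smooth vector field $Y$ supported in the interior of an
island, $\sum_{i=0}^{q-1}f^i_*Y$ is non-zero and $f$-invariant. The Main
theorem is therefore a consequence of Theorems~\ref{t.low}
and~\ref{t.high}.

The islands of \cite{BCVW} are obtained, following \cite{BD2}, from three
substantial tools: blenders, the generic equality of homoclinic classes
and chain recurrence classes of periodic points \cite{BC}, and the
creation of homotheties in the absence of domination \cite{BDP}. None of
the three is used below. From \cite{BD1,BD2,BDP} we retain the idea of
linking saddles which have non-real eigenvalues in every position, and
Jacobians on both sides of $1$. We then go just once around a cycle of
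such saddles. In the limit of long passages, the $k$-th coefficient of the
characteristic polynomial of the return map, suitably normalized, depends
only on the angle turned at the $k$-th saddle. An intermediate value
argument makes all these coefficients vanish together
(Lemma~\ref{l.linear}).

Arguments of complex multipliers were used as parameters, in order to
place multipliers on the unit circle, by Gonchenko, Shilnikov and Turaev
\cite{GST}. Our cycle is made persistent by the mechanism of
Abraham--Smale and Simon \cite{AS,Si}, in the version with a Plykin
attractor found in \cite{As} and \cite[Section 4.2]{Bo}.

\medskip

Only classical results are quoted without proof, and they are recalled
where they are needed. We do not address the complements to the Main
theorem given in \cite{BCVW}, such as the exact computation of the
centralizers or the symplectic case. From now on, smooth means $C^\infty$,
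and closeness of maps refers to the $C^1$-topology.

\section{Approximation by flows in dimensions one and two}

\subsection{Preparation of the diffeomorphisms}

We begin with a form of Franks' lemma \cite{Fr}, valid in any dimension.
Charts are allowed to be disconnected.

\begin{lemm}\label{l.franks}
Let $f$ be a smooth diffeomorphism and $Z$ a finite invariant set
contained in a chart. For $z\in Z$, let $B_z$ be a matrix with
$\|B_z-Df(z)\|<\delta$. Then there is a smooth map $g$, equal to $f$
outside an arbitrarily small neighborhood of $Z$, such that
$g(x)=f(z)+B_z(x-z)$ near each $z\in Z$, and
$\|g-f\|_{C^1}\leq C\delta$ in the chart. The constant $C$ depends only
on $d$.
\end{lemm}

\begin{proof}
Fix a bump function $\chi$ supported in the unit ball and equal to $1$
near $0$. On the ball of radius $r$ about $z$, put
$$g(x)=f(x)+\chi\Big(\frac{x-z}{r}\Big)\,\big[f(z)+B_z(x-z)-f(x)\big].$$
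For small $r$ these balls are disjoint, the bracket has norm at most
$\delta r$, and its derivative has norm at most $\delta$.
\end{proof}

Since diffeomorphisms form an open set of $C^1$ maps, $g$ is a
diffeomorphism when $\delta$ is small. Taking $B_z=Df(z)$, we can make $f$
affine near finitely many fixed points by an arbitrarily small
perturbation.

\medskip

For the rest of this section $d\leq2$. Take a Morse function $\varphi$ on
$M$ whose saddles, if any, all lie on one level
\cite[Theorem 4.8]{Mi}. Fix disjoint Morse charts at the critical points,
and a metric which is Euclidean in these charts. Let $X=-\nabla\varphi$
if $d=1$. If $d=2$, define $X$ by adding to $-\nabla\varphi$, at each
local extremum, the field $x_1\partial_2-x_2\partial_1$ multiplied by a
bump function equal to $1$ near the extremum. The added term is tangent to
the levels of $\varphi$, so $\varphi$ decreases strictly along
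non-constant orbits of $X$. In particular there are no saddle connections.
Near each critical point $p$ we have $X(x)=L_px$. The eigenvalues of $L_p$
are of the form $\pm2\pm i$ at the extrema of a surface, and $\pm2$ in the
other cases.

The time one map $F$ of $X$ is thus Morse-Smale. By \cite{Pa}, every
diffeomorphism close to $F$ is topologically conjugate to $F$. Hence $F$
has an open neighborhood $\cU$ such that, for every $f\in\cU$:
\begin{itemize}
\item the fixed points of $f$ are the hyperbolic continuations $p_f$ of
the critical points $p$;
\item every other point lies in the basin of a sink, or in the basin (for
$f^{-1}$) of a source;
\item at each sink or source, $Df$ is linearly conjugate to a similarity.
\end{itemize}
The last property is automatic if $d=1$, and holds for $d=2$ because the
eigenvalues remain non-real.

Let $\cE\subset\Diff^1(M)$ be the closure of the set of time one maps of
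smooth vector fields. It is invariant under inversion and under smooth
conjugacy. Theorem~\ref{t.low} will follow from:

\begin{prop}\label{p.path}
Let $(f_t)_{t\in[0,1]}$ be a path in $\cU$, with $f_t(x)$ smooth in
$(t,x)$. Assume that, on a neighborhood of each fixed point of $f_0$, the
map $f_t$ is affine and independent of $t$. If $f_0\in\cE$, then
$f_1\in\cE$.
\end{prop}

\subsection{Following a path by conjugates}

We first consider paths which vary only inside the basins of sinks.

\begin{lemm}\label{l.slow}
Let $(f_t)_{t\in[0,1]}$ be a continuous path of smooth diffeomorphisms,
independent of $t$ outside a compact set $K$. Let $V$ be a finite union of
open sets with disjoint closures, each of which is a round ball about the
origin, relatively compact in some chart. Assume that:
\begin{itemize}
\item on each of these balls, all the $f_t$ are equal to one linear
contracting similarity;
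\item for some $m$, every composition of $m$ maps of the path sends $K$
into $V$.
\end{itemize}
Put $h_n=f_{n/n}\circ\dots\circ f_{2/n}\circ f_{1/n}$. Then
$h_nf_0h_n^{-1}$ converges to $f_1$. Consequently, $f_0\in\cE$ if and only
if $f_1\in\cE$.
\end{lemm}

\begin{proof}
Write $g_i=f_{i/n}$ and, for $0\leq j\leq k\leq n$,
$$E_{j,k}=(g_{k-1}\cdots g_j)\,(g_k\cdots g_{j+1})^{-1},
\qquad E_{k,k}=\Id.$$
Since $h_nf_0h_n^{-1}=f_1E_{0,n}$, we have to prove that $E_{0,n}\to\Id$.
For words of bounded length this is clear. Indeed, for fixed $\ell$, the
diffeomorphism
$(f_{t_{\ell-1}}\cdots f_{t_0})(f_{t_\ell}\cdots f_{t_1})^{-1}$ is a
uniformly continuous function of $(t_0,\dots,t_\ell)$, and is the identity
when all the $t_i$ are equal. So, as $n\to\infty$,
\begin{equation}\label{e.short}
E_{j,k}\longrightarrow\Id,\quad\text{uniformly over the pairs with }
k-j\leq m.
\end{equation}

Take any point $x_n\in M$ and define $x_{i-1}=g_i^{-1}(x_i)$ for
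$i=n,\dots,1$. Let $j$ be the least index with $x_j\in K$, or $j=n$ if
there is none. For $i<j$ we have $g_i=g_{i+1}$ near $x_i$. Hence
$g_{j-1}\cdots g_0=g_j\cdots g_1$ near $x_0$, and
$$E_{0,n}=E_{j,n}\quad\text{near }x_n.$$
If $n-j\leq m$, the value and the derivative of $E_{0,n}$ at $x_n$ are
controlled by \eqref{e.short}.

Otherwise, put $k=j+m$. The points $x_k=g_k\cdots g_{j+1}(x_j)$ and
$E_{j,k}(x_k)=g_{k-1}\cdots g_j(x_j)$ both lie in $V$. By \eqref{e.short}
they lie in the same ball, once $n$ exceeds a bound independent of $x_n$.
If $A$ is the similarity of that ball, then
$$E_{j,n}=A^{n-k}\,E_{j,k}\,A^{-(n-k)}\quad\text{near }x_n=A^{n-k}x_k.$$
As $A^{n-k}$ is a contracting similarity, we get
\begin{align*}
|E_{0,n}(x_n)-x_n|&\leq|E_{j,k}(x_k)-x_k|,\\
\|DE_{0,n}(x_n)-\Id\|&=\|DE_{j,k}(x_k)-\Id\|,
\end{align*}
and \eqref{e.short} applies again. This proves the convergence. So
$f_0\in\cE$ implies $f_1\in\cE$, and the converse follows by reversing the
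path.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.path}]
Fix $s\in[0,1]$. By connectedness, it is enough to show that
$f_s\in\cE\Leftrightarrow f_t\in\cE$ for all $t$ close to $s$.

The $f_t$ have the same fixed points, and the path is constant outside a
compact set $K$ containing none of them. Let $V^+$ and $V^-$ be unions of
small balls about the sinks and the sources, disjoint from $K$, in
coordinates where $f_s$ is a linear similarity. The basins of the sinks
and sources of $f_s$ cover $K$. A partition of unity gives a smooth
function $\rho\colon M\to[0,1]$ such that $K^+=K\cap\supp\rho$ is covered
by the basins of the sinks, and $K^-=K\cap\supp(1-\rho)$ by those of the
sources. Choose $m$ with $f_s^m(K^+)\subset V^+$ and
$f_s^{-m}(K^-)\subset V^-$, and define
$$f_{a,b}(x)=f_{\rho(x)a+(1-\rho(x))b}(x).$$
Let $a,b$ range over a small interval $J$ which is a neighborhood of $s$
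in $[0,1]$. The $f_{a,b}$ are then smooth diffeomorphisms close to $f_s$.
So any composition of $m$ of them sends $K^+$ into $V^+$, and any
composition of $m$ of their inverses sends $K^-$ into $V^-$.

Let $t\in J$. The path $a\mapsto f_{a,s}$ is constant outside $K^+$, and
Lemma~\ref{l.slow} gives $f_s\in\cE\Leftrightarrow f_{t,s}\in\cE$.

The path $b\mapsto f_{t,b}$ is constant outside $K^-$. Therefore
$K'=f_{t,b}(K^-)$ does not depend on $b$, and the path
$b\mapsto f_{t,b}^{-1}$ is constant outside $K'$. Any composition of $m+1$
maps of this last path sends $K'$ into $V^-$. Lemma~\ref{l.slow} and the
invariance of $\cE$ under inversion give
$f_{t,s}\in\cE\Leftrightarrow f_t\in\cE$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.low}}

No two eigenvalues of $L_p$ differ by a non-zero multiple of $2\pi i$, so
the matrix exponential is a local diffeomorphism at $L_p$. For $f$ close
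to $F$ we can thus write $Df(p_f)=e^{L_{p,f}}$, where $L_{p,f}\to L_p$ as
$f\to F$. Fix bump functions $\chi_p$, supported in the Morse charts and
equal to $1$ near $p$, and set
$$X_f(x)=X(x)+\sum_p\chi_p(x)\,\big[L_{p,f}(x-p_f)-L_px\big].$$
This vector field is smooth, and near $p_f$ its time one map $f_0$ is
$x\mapsto p_f+Df(p_f)(x-p_f)$. Moreover $X_f\to X$, and so $f_0\to F$, as
$f\to F$. Join $f_0$ to $f_1=f$ along short geodesics:
$$f_t(x)=\exp_{f_0(x)}\big(t\,\exp_{f_0(x)}^{-1}f(x)\big).$$
This path lies in $\cU$ for all $f$ in some open neighborhood $\cO$ of
$F$.

If $f\in\cO$ is smooth and affine near its fixed points, then $f=f_0$ near
these points, and Proposition~\ref{p.path} gives $f\in\cE$. Such maps are
dense in $\cO$, by smoothing and Lemma~\ref{l.franks}. Hence
$\cO\subset\cE$. Finally $\Id\notin\cO$, so a vector field whose time one
map lies in $\cO$ is non-zero.\qed

\section{Periodic islands in dimension at least three}

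\subsection{Reduction to a heteroclinic cycle}

We now assume $d\geq3$ and identify an open subset of $M$ with $\RR^d$.
All the orbits we use will lie in this chart.

List the eigenvalues of $A\in GL(d,\RR)$, with multiplicity, so that
$|\lambda_1|\geq\dots\geq|\lambda_d|$. We say that $A$ has \emph{type $0$}
if all the inequalities are strict. For $1\leq j\leq d-1$, it has
\emph{type $j$} if $\lambda_j,\lambda_{j+1}$ are non-real conjugates and
all the other inequalities are strict. Each type is an open condition.

\begin{defi}
A \emph{complete cycle} of a smooth diffeomorphism $f$ consists of
hyperbolic fixed points $p_0,\dots,p_{d-1}$ and of one orbit in each set
$W^u(p_j)\cap W^s(p_{j+1})$, $j\in\ZZ/d\ZZ$, all contained in the chart,
such that:
\begin{itemize}
\item $f$ is affine near $p_j$, and $A_j=Df(p_j)$ has type $j$;
\item $|\det A_1|>1>|\det A_2|$.
\end{itemize}
\end{defi}

No transversality is required. Theorem~\ref{t.high} is the combination of
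the next two statements.

\begin{prop}\label{p.island}
A smooth diffeomorphism with a complete cycle is a limit of smooth
diffeomorphisms with a periodic island.
\end{prop}

\begin{prop}\label{p.cycle}
The smooth diffeomorphisms with a complete cycle are dense in a non-empty
open set $\cO\subset\Diff^1(M)$.
\end{prop}

\subsection{Return maps of finite order}

The core of Proposition~\ref{p.island} is a statement about matrices.

\begin{lemm}\label{l.linear}
For $0\leq j\leq d-1$, let $A_j$ have type $j$, with
$|\det A_1|>1>|\det A_2|$. For $(T_0,\dots,T_{d-1})$ in a dense subset of
$GL(d,\RR)^d$, the following holds. Given $\delta>0$ and $n\geq1$, there
are integers $n_j\geq n$ and matrices $B_j$ with $\|B_j-A_j\|<\delta$ such
that
$$\big(T_{d-1}B_{d-1}^{n_{d-1}}\cdots T_1B_1^{n_1}\,T_0B_0^{n_0}\big)^{2d}
=\Id.$$
\end{lemm}

\begin{proof}
For $j\geq1$, the real normal form gives $A_j=R_j(\alpha_j)S_j$ in a basis
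$e^j_1,\dots,e^j_d$, as follows. The map $S_j$ is diagonal, and its
entries decrease strictly in modulus, except that those in positions $j$
and $j+1$ are equal. The map $R_j(\theta)$ rotates the plane
$\langle e^j_j,e^j_{j+1}\rangle$ by $\theta$ and fixes the other basis
vectors, so it commutes with $S_j$. Let $S_0=A_0$, with an eigenbasis
$(e^0_i)$ ordered by decreasing modulus. For $\theta\in[0,\pi]^{d-1}$, put
$$L(\theta)=T_{d-1}R_{d-1}(\theta_{d-1})S_{d-1}^{n_{d-1}}\cdots
T_1R_1(\theta_1)S_1^{n_1}\;T_0S_0^{n_0}.$$
Up to sign, the intermediate coefficients of its characteristic polynomial
are the traces $\tr\ext L(\theta)$, $1\leq k\leq d-1$. We shall make them
all vanish.

Fix $k$. Let $\mu_j$ be the product of the first $k$ diagonal entries of
$S_j$. The powers of $\mu_j^{-1}\ext S_j$ converge to a projection
$\Pi_j$, and there are two cases.
\begin{itemize}
\item If $j\neq k$, the image of $\Pi_j$ is spanned by
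$e^j_1\wedge\dots\wedge e^j_k$. For $j\geq1$ this product involves both of
$e^j_j,e^j_{j+1}$ or neither, so it is fixed by every $\ext R_j(\theta_j)$.
\item If $j=k$, the image is
$e^k_1\wedge\dots\wedge e^k_{k-1}\wedge\langle e^k_k,e^k_{k+1}\rangle$. On
this plane, $\ext R_k(\pi)$ acts as $-\Id$.
\end{itemize}
Therefore, as $\min_j n_j\to\infty$, we have uniformly in $\theta$
\begin{equation}\label{e.trace}
\frac{\tr\ext L(\theta)}{\mu_0^{n_0}\cdots\mu_{d-1}^{n_{d-1}}}
\longrightarrow\psi_k(\theta_k),
\end{equation}
where the limit depends on $\theta_k$ alone, and
$$-\psi_k(\pi)=\psi_k(0)=
\tr\big[(\ext T_{d-1})\Pi_{d-1}\cdots(\ext T_0)\Pi_0\big].$$
The right-hand side is a polynomial in the entries of the $T_j$. It is not
the zero polynomial: if each $T_j$ sends the basis $(e^j_i)$ to
$(e^{j+1}_i)$, it equals $\tr\Pi_0=1$. Our dense set is the set where
$\psi_k(0)\neq0$ for every $k$.

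Fix $(T_j)$ in this set, and let all the $n_j$ be large. By
\eqref{e.trace}, the function $\tr\ext L(\theta)$ has one strict sign on
the face $\theta_k=0$ of the cube $[0,\pi]^{d-1}$, and the opposite sign
on the face $\theta_k=\pi$. The Poincar\'e--Miranda theorem \cite{Ku}
states that $d-1$ continuous functions with this property have a common
zero $\theta$. For $L=L(\theta)$, the Cayley--Hamilton theorem now gives
$$L^d=\pm|\det L|\,\Id.$$

It remains to choose the $n_j$. Start with all of them equal and large,
and increase $n_1$ or $n_2$ one unit at a time until
$\prod_j|\det A_j|^{n_j}$ lies between $|\det A_2|$ and $|\det A_1|$. Then
$|\det L|$ lies in a fixed compact subset of $(0,\infty)$. For $j\geq1$,
pick $\beta_j$ with $n_j\beta_j\equiv\theta_j\pmod{2\pi}$ and
$|\beta_j-\alpha_j|\leq\pi/n_j$. Set
$$B_0=|\det L|^{-1/(dn_0)}A_0,\qquad B_j=R_j(\beta_j)S_j\quad(j\geq1).$$
These matrices tend to the $A_j$ as $\min_j n_j\to\infty$. The product in
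the statement equals $|\det L|^{-1/d}L$, whose $d$-th power is $\pm\Id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.island}]
We first close the cycle into a periodic orbit. Take a point $x_j=p_j+u_j$
far along the orbit of the cycle which arrives at $p_j$, and a point
$y_j=p_j+v_j$ far back on the orbit which leaves $p_j$. Then $u_j$ and
$v_j$ lie in the stable and unstable spaces of $A_j$, and all the points
$p_j+A_j^iu_j+A_j^{-\ell}v_j$, $i,\ell\geq0$, lie in an open ball about
$p_j$ where $f$ is affine. Also $f^{m_j}(y_j)=x_{j+1}$ for some
$m_j\geq1$.

Given large integers $n_j$, let $z_j=x_j+A_j^{-n_j}v_j$, so that
$$f^i(z_j)=p_j+A_j^iu_j+A_j^{i-n_j}v_j\qquad(0\leq i\leq n_j).$$
As $n_j\to\infty$, the point $f^i(z_j)$ becomes uniformly close to
$f^i(x_j)$ for $0\leq i\leq n_j/2$, and to $f^{i-n_j}(y_j)$ for
$n_j/2<i\leq n_j+m_j$. In particular, $z_{j+1}$ and $f^{n_j+m_j}(z_j)$
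both tend to $x_{j+1}$. The cycle is a compact set in which the $x_j$ are
isolated. So there are fixed disjoint balls about $x_0,\dots,x_{d-1}$
which, when the $n_j$ are large, contain none of the points $f^i(z_j)$
with $0<i<n_j+m_j$.

Cutting off small translations, we get a smooth diffeomorphism $\tau$
supported in these balls, which sends each $f^{n_j+m_j}(z_j)$ to
$z_{j+1}$, and which tends to the identity as $\min_jn_j\to\infty$. For
$\tau\circ f$, the point $z_0$ is periodic, with least period
$r=\sum_j(n_j+m_j)$. Between $z_j$ and $z_{j+1}$, the derivatives along
its orbit are $n_j$ copies of $A_j$, followed by $m_j$ matrices whose
product tends to $Df^{m_j}(y_j)$.

Choose $(T_j)$ in the dense set of Lemma~\ref{l.linear}, with $T_j$ close
to $Df^{m_j}(y_j)$. Then take the $n_j$ and $B_j$ given by that lemma, for
small $\delta$ and large $n$. Replace each copy of $A_j$ by $B_j$, and
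modify slightly the first of the next $m_j$ matrices so that their product
is $T_j$. Lemma~\ref{l.franks}, whose constant does not depend on the
period, realizes these changes. We obtain a smooth diffeomorphism $g$, as
close to $f$ as we wish, such that $g^r$ fixes $z_0$, is affine near
$z_0$, and satisfies $(Dg^r(z_0))^{2d}=\Id$. Thus $g^{2dr}$ is the
identity on an open neighborhood $W$ of $z_0$.

Choose a point of $W$ whose least period $q$ is maximal. A small ball
$D\subset W$ about it has disjoint iterates $D,\dots,g^{q-1}(D)$. The
points of $D$ have period at least $q$, hence exactly $q$, and $D$ is a
periodic island.
\end{proof}

\subsection{Local density of complete cycles}

We shall use three classical facts.

\begin{itemize}
\item[(a)] \emph{The Plykin attractor} (\cite{Pl}, \cite[Section
17.2]{KH}). There are a smooth embedding $P$ of the closed disc $\DD^2$
into its interior, and a compact region $U$ obtained by making three holes
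in the interior of $\DD^2$, such that $P(U)\subset\Int U$ and
$\bigcap_{n\geq0}P^n(U)$ is a topologically mixing hyperbolic set of
saddle type. Passing to an iterate, we assume that $P$ preserves the
orientation and fixes a point $w_0$ of this set.

\item[(b)] \emph{Persistence of basic sets} (\cite[Chapters 6 and
18]{KH}, \cite{Sh}). Suppose that the maximal invariant set of $F$ in a
compact set $N$ is hyperbolic, topologically mixing and contained in
$\Int N$. Then so is the maximal invariant set $\Lambda_f$ in $N$ of any
$f$ close to $F$. A point whose forward orbit stays in $N$ lies in the
stable manifold of a point of $\Lambda_f$. The local stable manifolds of
points of $\Lambda_f$ vary continuously. The stable manifold of a fixed
point in $\Lambda_f$ contains a dense subset of $\Lambda_f$.

\item[(c)] \emph{The disc theorem} (\cite[Section 8.3]{Hi}). Consider
finitely many disjoint compact convex subsets of $\RR^d$, and
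orientation-preserving smooth embeddings of their neighborhoods into
$\RR^d$ under which these sets have disjoint images. Then some compactly
supported smooth diffeomorphism of $\RR^d$ agrees with the given
embeddings near the given sets. (This is the usual statement for disjoint
smooth balls, applied to slight enlargements of the convex sets.)
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p.cycle}]
We build a model $F$ in which $d-1$ of the connections are transverse. We
then show that the last one can be created near any map close to $F$.

\medskip\noindent{\bf The saddles.}
On $C_0=\DD^2\times\DD^{d-3}\times[-1,1]$, let
$$F_0(w,v,t)=(P(w),Qv,\lambda t),$$
where $\lambda>2$ and $Q$ is diagonal with entries in $(0,1)$. (The factor
$\DD^{d-3}$ is absent if $d=3$.) Choose them so that the derivative at the
fixed point $p_0=(w_0,0,0)$ has type $0$. Put $\Sigma=U\times\DD^{d-3}$
and $N=\Sigma\times[-1,1]$. By (a), the maximal invariant set in $N$
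satisfies the assumptions of (b).

For $1\leq j\leq d-1$, choose a hyperbolic matrix $A_j$ of type $j$, which
is diagonal with positive entries except for one $2\times2$ block, a
multiple of a rotation. We ask that $A_1$ have two expanding eigenvalues,
that the others have one, and that $\det A_1>1>\det A_2$. Let
$F_j(x)=p_j+A_j(x-p_j)$ on the closed unit ball $C_j$ about a point $p_j$.
The $p_j$ are placed so far apart that the sets $C_j\cup F_j(C_j)$,
$0\leq j\leq d-1$, are pairwise disjoint.

\medskip\noindent{\bf The connections.}
Let $a_0=(w_0,0,2)$. For $j\geq1$, take $a_j$ in the unstable space of
$p_j$, at distance slightly more than $1$ from $p_j$, and $b_j$ in its
stable space, at distance slightly less than $1$. Then
$a_j\in F_j(C_j)\setminus C_j$ and $b_j\in C_j\setminus F_j(C_j)$. The
backward iterates of $a_j$ and the forward iterates of $b_j$ under $F_j$
stay in $C_j$ and converge to $p_j$. We prescribe some further
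orientation-preserving affine maps.
\begin{itemize}
\item For $0\leq j\leq d-2$, send a neighborhood of $a_j$ to a
neighborhood of $b_{j+1}$, with $a_j\mapsto b_{j+1}$, so that the unstable
manifold of $p_j$ becomes transverse there to the stable space of
$p_{j+1}$. This is possible because the unstable dimensions
$2,2,1,\dots,1$ do not increase.
\item Choose $b\in\Int\Sigma$ outside $P(\DD^2)\times\DD^{d-3}$. Send a
short segment about $a_{d-1}$ in the unstable line of $p_{d-1}$ onto
$\{b\}\times[-2,2]$.
\end{itemize}
The sets $C_j$, the points $a_0,\dots,a_{d-2}$ and the short segment are
pairwise disjoint, and so are their images. By (c), the $F_j$ and these
affine maps extend to a smooth diffeomorphism $F$ of $M$, supported in the
chart.

Take a small open neighborhood $\cO$ of $F$, in which (b) applies, and
keep the notation $p_j$ for the continuations of the fixed points. For
$f\in\cO$, the types and the two determinant inequalities are unchanged,
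and by transversality there is still an orbit from $p_j$ to $p_{j+1}$ for
$0\leq j\leq d-2$. Call an arc \emph{crossing} if it lies in
$\Int\Sigma\times[-1,1]$ and joins $\{t=-1\}$ to $\{t=1\}$. The following
properties of $F$ also persist for $f\in\cO$, the second because compact
parts of unstable manifolds vary continuously:
\begin{itemize}
\item[(i)] $f(N)\subset\Int\Sigma\times\RR$, and $f$ sends the top face of
$N$ into $\{t>1\}$ and the bottom face into $\{t<-1\}$;
\item[(ii)] $W^u(p_{d-1})$ contains a crossing arc $\gamma_0$ disjoint
from $f(N)$.
\end{itemize}
The connecting orbits and the backward orbit of $\gamma_0$ stay close to
those of $F$, hence in the chart.

\medskip\noindent{\bf Closing the cycle.}
By smoothing and Lemma~\ref{l.franks}, it suffices to approximate a map
$f\in\cO$ which is smooth, and affine near the $p_j$. By (i), the image of
a crossing arc contains a crossing arc. So there are crossing arcs
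$\gamma_{n+1}\subset f(\gamma_n)$, and the nested compact sets
$f^{-n}(\gamma_n)$ have a common point $x\in\gamma_0$. Its forward orbit
stays in $N$, and by (i) it stays in $\Int N$.

We claim that $x$ is a limit of points $x'\in W^s(p_0)$ whose forward
orbits stay in $N$. Fix $\eta>0$ small, so that the closed
$\eta$-neighborhood of $\Lambda_f$ lies in $N$. By (b), some iterate
$f^\ell(x)$ lies in a local stable manifold $W^s_\eta(z)$ with
$z\in\Lambda_f$, and $z$ is a limit of points
$z'\in\Lambda_f\cap W^s(p_0)$. Hence $f^\ell(x)$ is a limit of points
$y'\in W^s_\eta(z')$, whose forward orbits stay in $N$ and converge to
$p_0$. As $x,\dots,f^\ell(x)$ lie in $\Int N$, the points
$x'=f^{-\ell}(y')$ prove the claim.

By (ii), $x\notin f(N)$, so $x$ is not fixed. It belongs to none of the
$d-1$ connecting orbits, since its backward orbit converges to $p_{d-1}$.
We can therefore fix a small closed ball about $x$ which avoids $f(N)$,
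the points $p_j$, these $d-1$ orbits, and the points $f^{-n}(x)$,
$n\geq1$. For $x'$ close to $x$ as in the claim, let $\tau$ be a smooth
diffeomorphism supported in this ball and close to the identity, with
$\tau(x)=x'$. The points $f^n(x')$, $n\geq1$, lie in $f(N)$, hence outside
the ball. Thus
$$\dots,\ f^{-2}(x),\ f^{-1}(x),\ x',\ f(x'),\ f^2(x'),\ \dots$$
is an orbit of $\tau\circ f$ going from $p_{d-1}$ to $p_0$. The other
connections and the germs at the $p_j$ are unchanged. So $\tau\circ f$ has
a complete cycle, and it tends to $f$ as $x'\to x$.
\end{proof}

This completes the proof of Theorem~\ref{t.high}, and with it that of the
Main theorem.

\begin{thebibliography}{BCVW}

\bibitem[AS]{AS} R. Abraham and S. Smale, Nongenericity of
$\Omega$-stability, \emph{Proc. Sympos. Pure Math.} 14 (1970), 5--8.

\bibitem[As]{As} M. Asaoka, Hyperbolic sets exhibiting $C^1$-persistent
homoclinic tangency for higher dimensions, \emph{Proc. Amer. Math. Soc.}
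136 (2008), 677--686.

\bibitem[Bo]{Bo} C. Bonatti, Towards a global view of dynamical systems,
for the $C^1$-topology, \emph{Ergodic Theory Dynam. Systems} 31 (2011),
959--993.

\bibitem[BC]{BC} C. Bonatti and S. Crovisier, R\'ecurrence et
g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004), 33--104.

\bibitem[BCVW]{BCVW} C. Bonatti, S. Crovisier, G. M. Vago and
A. Wilkinson, Local density of diffeomorphisms with large centralizers,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008), 925--954;
arXiv:0709.4319.

\bibitem[BCW]{BCW} C. Bonatti, S. Crovisier and A. Wilkinson, The $C^1$
generic diffeomorphism has trivial centralizer, \emph{Publ. Math. IH\'ES}
109 (2009), 185--244.

\bibitem[BD1]{BD1} C. Bonatti and L. J. D\'{\i}az, Connexions
h\'et\'eroclines et g\'en\'ericit\'e d'une infinit\'e de puits et de
sources, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 32 (1999), 135--150.

\bibitem[BD2]{BD2} C. Bonatti and L. J. D\'{\i}az, On maximal transitive
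sets of generic diffeomorphisms, \emph{Publ. Math. IH\'ES} 96 (2002),
171--197.

\bibitem[BDP]{BDP} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, A
$C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity
or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003),
355--418.

\bibitem[Fa]{Fa} \'E. Farinelli, Conjugacy classes of diffeomorphisms of
the interval in $C^1$-regularity, arXiv:1208.4771.

\bibitem[Fr]{Fr} J. Franks, Necessary conditions for stability of
diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971), 301--308.

\bibitem[GST]{GST} S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, On
dynamical properties of multidimensional diffeomorphisms from Newhouse
regions: I, \emph{Nonlinearity} 21 (2008), 923--972.

\bibitem[Hi]{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer,
1976.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the
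Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem[Ku]{Ku} W. Kulpa, The Poincar\'e--Miranda theorem, \emph{Amer.
Math. Monthly} 104 (1997), 545--550.

\bibitem[Mi]{Mi} J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem},
Princeton Univ. Press, 1965.

\bibitem[Pa]{Pa} J. Palis, On Morse-Smale dynamical systems,
\emph{Topology} 8 (1969), 385--404.

\bibitem[Pl]{Pl} R. V. Plykin, Sources and sinks of A-diffeomorphisms of
surfaces, \emph{Mat. Sb.} 94 (1974), 243--264.

\bibitem[Sh]{Sh} M. Shub, \emph{Global Stability of Dynamical Systems},
Springer, 1987.

\bibitem[Si]{Si} C. P. Simon, A 3-dimensional Abraham-Smale example,
\emph{Proc. Amer. Math. Soc.} 34 (1972), 629--630.

\bibitem[Sm]{Sm} S. Smale, Mathematical problems for the next century,
\emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.

\end{thebibliography}

\end{document}
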